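# Concurrent Strategies Are Causal Profunctors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A concurrent strategy with symmetry determines a profunctor between Scott categories of configurations. This passage is only oplax, and its image has not been identified. We prove that it is in fact a complete description of the model. A profunctor comes from a strategy if and only if it is connected, has a root, and satisfies three finite-limit conditions. We call such profunctors *causal*. The interactive composite of two strategies is one connected component of their profunctor composite. The bicategory of causal profunctors is the localization of the model of games at the maps that induce equivalences of Scott categories.

We use this to compare the two established treatments of symmetry. Thin strategies embed fully and faithfully in causal profunctors, and we determine their image. On the arenas used in semantics, and for countable strategies, it is cut out by two local axioms. Finally, every equivalence of games comes from a homotopy equivalence of event structures, and the embedding of thin games into the general model reflects equivalences. This answers a question of Paquet and Winskel.

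## 1 Introduction

Concurrent games [RW11] represent a program as an event structure whose events are moves in a two-player game. To account for the repeated use of resources, games are given a symmetry [Win07]. Two theories have grown from this idea, the saturated one [CCW14] and the thin one [CCW19]. Paquet and Winskel [PW26] recently placed both inside a tricategory $\mathbf{Strat}$, and constructed an oplax functor $\|-\|$ from $\mathbf{Strat}$ to profunctors. In this paper we determine what that functor remembers, what its image is, and where the thin model sits within it.

### 1.1 The problem of recognizing strategies

The passage from games to relations is usually understood as forgetting time [BDER97]. We show that over Scott categories the causal order can be recovered. Under three finite-limit conditions, each element of a connected, rooted presheaf carries a canonical partial order (Theorem 3.3), and the presheaf is realized by a strategy. The other components of a profunctor composite consist exactly of the deadlocks.

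The result is a presentation of concurrent games in which strategies are described without event structures, pseudo-pullbacks, hiding or 3-cells (Theorem 5.4). The only cost is to invert the *local equivalences*, the maps that induce equivalences of Scott categories.

This cost is unavoidable, and the reason calls for a correction. According to [PW26, §6.4], every Street fibration over a game is a strategy. Example 4.6 shows that this fails for the notion of equivalence used there. We use only the converse implication, and we show that the claim holds once local equivalences are inverted.

### 1.2 Thin and saturated strategies

The embedding of thin games in $\mathbf{Strat}$ raises two questions: which strategies are thin, and can thin games become equivalent in the larger model without being equivalent in the smaller? The second is left open in [PW26, §8].

We find that thinness amounts to a local *separation* property together with a global choice of representatives (Theorem 6.5). The choice can always be made when Player has enough copies of each move and everything is countable (Theorem 6.7). To the second question the answer is no (Theorem 7.3).

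### 1.3 Earlier work

Without symmetry, Winskel [Win13] showed that strategies give presheaves over the Scott order, and that their composition is the reachable part of a coend. Proposition 5.3 extends this to symmetry. We know of no earlier characterization of the presheaves that arise, even without symmetry.

Staton and Winskel [SW10], following [Win99], represent presheaves on finite partial orders by event structures with symmetry, through a coreflection, and identify the separated ones. The construction in §4.2 adapts their idea to a game. In their setting the partial orders are given, whereas we have to extract them. Stability conditions on profunctors appear in the semantics of dataflow [HPW04], and Lemma 3.2 resembles the cube axioms of asynchronous games [MM07]. Lemma 6.1 is a form of the positive witnesses of [COP25]. Theorem 7.3 is in the spirit of Laurent's analysis of isomorphisms of arenas [Lau05].

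### 1.4 Summary of contributions and outline of the paper

The main results are the representation theorem (Theorem 5.4), the characterization of thin strategies (Theorems 6.5 and 6.7), and the classification of equivalences (Theorem 7.3). After background in §2, we study causal presheaves in §3 and relate them to pre-strategies in §4. Composition is treated in §5, thin games in §6, and equivalences in §7. We assume the axiom of choice.

## Preliminaries on event structures

An *event structure* is a partial order in which each $[a]=\{b \mid b\le a\}$ is finite, with a family of finite *consistent* sets. This family contains the empty set and the singletons, and is closed under subsets and down-closure. We put $[a)=[a]\setminus a$. The *configurations* of $E$, forming the set $\mathscr C(E)$, are its consistent down-closed sets. A *map* is a function that sends each configuration bijectively onto a configuration.

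Our event structures carry a family of bijections between configurations, called *symmetries*. It contains the identities and is closed under composition, inverses and restriction to sub-configurations. Moreover, a symmetry with domain $x$ extends to any configuration containing $x$. Symmetries are order-isomorphisms. Maps must preserve symmetries.

Two maps are *homotopic*, $f\sim g$, if the induced bijection $fx\to gx$ is a symmetry for every configuration $x$. A map with an inverse up to homotopy is a *homotopy equivalence*.

A *game* is an event structure with symmetry in which each event is positive (Player) or negative (Opponent). Symmetries and maps preserve polarity. We write $x\subseteq^+y$ or $x\subseteq^-y$ for an inclusion of configurations whose new events are all positive or all negative. The dual $A^\perp$ reverses polarities, and $A\parallel B$ is the disjoint union.

## 2 The Scott category, games and strategies

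### 2.1 Profunctors between games

The *Scott category* $\mathscr S(A)$ has the configurations of $A$ as objects. Its morphisms $y\to x$ are the partial bijections
$$y\supseteq^- w\cong u\subseteq^+x$$
whose middle part is a symmetry. Every morphism is a composite of symmetries and *single steps*, which add one positive event or delete one negative event. Each single step raises the number of positive events minus the number of negative events by one. So the isomorphisms are the symmetries, and every endomorphism is invertible.

A *profunctor* $P$ from $A$ to $B$ is a presheaf on $\mathscr S(A^\perp\parallel B)\cong\mathscr S(A)^{\rm op}\times\mathscr S(B)$. We write $P(x,y)$ for its value at $x\parallel y$. Identities and composition are given by
$$I_A(x,x')=\mathscr S(A)(x',x),\qquad (Q\circ P)(x,z)=\int^{y}P(x,y)\times Q(y,z).$$

### 2.2 Strategies and their composition

A *pre-strategy* on $A$ is a map $\sigma:S\to A$. A pre-strategy *from $A$ to $B$* is one on $A^\perp\parallel B$. A map from $\sigma:S\to A$ to $\tau:T\to A$ is a map $f:S\to T$ with $\tau f\sim\sigma$. It is an *equivalence* if it has an inverse up to homotopy.

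Let $\sigma:S\to A^\perp\parallel B$ and $\tau:T\to B^\perp\parallel C$. Their *interaction* is the pseudo-pullback of $\sigma\parallel C$ and $A\parallel\tau$. A configuration of it is a symmetry
$$\theta:\sigma u\parallel c\cong a\parallel\tau v,\qquad u\in\mathscr C(S),\ v\in\mathscr C(T),$$
such that the orders of $u$ and $v$ generate a partial order on the graph of $\theta$. This is its causal order. A bijection between two such configurations is a symmetry when it induces symmetries of $S$ and of $T$.

The composite $\tau\odot\sigma$ hides the events over $B$. Each of its configurations is the visible part of a unique configuration of the interaction whose maximal events are all visible. Its symmetries are the restrictions of symmetries between these.

We use the following facts from [CCW14] and [PW26, §5].

* **(K1)** Composition is functorial in maps and homotopies, which act on the components $u,v$. It is associative up to a natural equivalence that rebrackets components.
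* **(K2)** There is a copycat $\mathrm{cc}_A$ whose Scott category is the category of elements of $I_A$. Write $\delta x$ for its configuration given by $\mathrm{id}_x$. Interaction with these configurations defines natural maps $\lambda_\sigma:\sigma\to\mathrm{cc}_B\odot\sigma$ and $\rho_\sigma:\sigma\to\sigma\odot\mathrm{cc}_A$.

A *strategy* is a pre-strategy for which $\lambda_\sigma$ and $\rho_\sigma$ are equivalences. We also use:

* **(K3)** Copycat is a strategy, and so is $\mathrm{cc}_B\odot\sigma\odot\mathrm{cc}_A$ for every pre-strategy $\sigma$. Every strategy is fibred, in the sense of Definition 4.2.

The last assertion is the "only if" direction of [PW26, §6.4], which rests on [CCW14] and not on the collapse construction of [PW26]. Identifying homotopic maps turns $\mathbf{Strat}$ into a bicategory $\mathrm{Ho}(\mathbf{Strat})$.

## 3 Causal presheaves

Let $X$ be a presheaf on $\mathscr S(A)$. An element $\xi\in X(x)$ has *support* $|\xi|=x$. It has a restriction $\xi|y$ for each $y\subseteq^+x$, an extension $\xi{\uparrow}y$ for each $x\subseteq^-y$, and an image $\theta\xi$ under each symmetry $\theta:x\cong y$.

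An event $a$ is *removable* from $\xi$ if it is maximal in $x$ and either it is positive, or it is negative and $\xi$ lies in the image of $X(x\setminus a)\to X(x)$.

**Definition 3.1.** The presheaf $X$ is *stable* if the following hold for every configuration $x$, all distinct maximal events $a,b,c$ of $x$, and all $\xi\in X(x)$. Each condition involves only the events it mentions.

* **(S1)** If $a$ is negative, then $X(x\setminus a)\to X(x)$ is injective.
* **(S2)** If $a,b$ are negative and removable from $\xi$, then $\xi$ lies in the image of $X(x\setminus\{a,b\})$.
* **(S3)** If $a$ is negative, $b,c$ are positive, and $a$ is removable from both $\xi|(x\setminus b)$ and $\xi|(x\setminus c)$, then $a$ is removable from $\xi$.

It is *causal* if it is stable, $X(\emptyset)$ is nonempty, and its category of elements is connected.

Informally, Opponent's moves do not merge states, causes are not disjunctive, and a dependency on an Opponent move is witnessed by a single Player move.

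Suppose $X$ is stable and $a$ is removable from $\xi$. We write $\xi-a$ for the restriction of $\xi$ to $x\setminus a$ if $a$ is positive, and for its unique preimage if $a$ is negative. We write $\eta\preceq\xi$ if $\eta$ is obtained from $\xi$ by a sequence of removals. Removals commute with symmetries and are preserved by natural transformations.

**Lemma 3.2.** *Let $X$ be stable and let $b\ne c$ be removable from $\xi$.*

1. *The event $c$ is removable from $\xi-b$, and $(\xi-b)-c=(\xi-c)-b$.*
2. *An event removable from both $\xi-b$ and $\xi-c$ is removable from $\xi$.*

*Proof.* Put $x=|\xi|$.

(1) For two positive events this is functoriality, and for two negative events it follows from (S2) and (S1). Suppose $b$ is negative and $c$ is positive. The morphisms $x\setminus c\to x\setminus b$ through $x$ and through $x\setminus\{b,c\}$ are the same partial identity. So $\xi-c$ is the extension of $(\xi-b)-c$, which gives the claim in both orders.

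(2) Such an event $a$ is maximal in $x\setminus b$ and in $x\setminus c$, hence in $x$. This suffices if $a$ is positive. If $a$ and $b$ are negative, then $\xi$ is an extension of $(\xi-b)-a$, and this extension factors through $X(x\setminus a)$. The same applies if $a$ and $c$ are negative. The remaining case is (S3). ∎

**Theorem 3.3 (Recovering causality).** *Let $X$ be causal. Then $X(\emptyset)$ is a singleton. For each element $\xi$ there is a partial order $\le_\xi$ on $|\xi|$ such that $\eta\mapsto|\eta|$ is an order-isomorphism from $\{\eta\mid\eta\preceq\xi\}$ onto the down-closed subsets of $(|\xi|,\le_\xi)$.*

*Proof.* Tiling two sequences of removals with the squares of Lemma 3.2(1) shows that any $\eta,\eta'\preceq\xi$ have a common lower bound with support $|\eta|\cap|\eta'|$. In particular $|\eta|\subseteq|\eta'|$ implies $\eta\preceq\eta'$, and there is a least element $\nu(\xi)$ below $\xi$.

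The size of $|\nu(\xi)|$ is invariant under removals and symmetries. By connectedness it is constant, and hence zero. Then $\nu(\xi)\in X(\emptyset)$ is itself invariant, so $X(\emptyset)$ is a singleton.

Let $\mathcal F$ be the family of supports of elements below $\xi$. It is closed under intersection, and contains a chain from $\emptyset$ to $|\xi|$ that grows one event at a time. Put $a\le_\xi b$ when every member of $\mathcal F$ containing $b$ contains $a$. The chain shows that this is a partial order, and the members of $\mathcal F$ are down-closed.

To see that every down-closed set is in $\mathcal F$, it suffices to show that if $\eta\preceq\xi$ and $a$ is $\le_\xi$-maximal in $|\eta|$, then $a$ is removable from $\eta$. We use induction on the size of $|\eta|$. Suppose $a$ is not removable. Some other event $b$ is, and by induction $a$ is removable from $\eta-b$ for every such $b$. By Lemma 3.2(2), $b$ is unique. Therefore every member of $\mathcal F$ strictly contained in $|\eta|$ omits $b$.

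But $a\not\le_\xi b$, so some $w\in\mathcal F$ contains $b$ and omits $a$. The member $w\cap|\eta|$ of $\mathcal F$ gives a contradiction. ∎

We call the element of $X(\emptyset)$ the *root*. We extend the notation $\xi|y$ to every $\le_\xi$-down-closed set $y$. The order $\le_\xi$ contains the order of $A$, restricts to $\le_\eta$ for $\eta\preceq\xi$, and is transported by symmetries. Its maximal events are the removable ones.

**Corollary 3.4.** *The category of causal presheaves on $\mathscr S(A)$ is complete and cocomplete.*

*Proof.* Given (S1), conditions (S2) and (S3) each say that a square of sets is a pullback. Stable presheaves are thus the models of a finite-limit sketch, and form a complete and cocomplete category [AR94]. So do stable presheaves with a chosen element over $\emptyset$, which form a coslice of it. Causal presheaves are coreflective among these, by passing to the component of the chosen element. ∎

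## 4 Strategies as causal presheaves

### 4.1 The presheaf of a pre-strategy

**Definition 4.1.** Let $\sigma:S\to A$ be a pre-strategy. A *realizer* over $x\in\mathscr C(A)$ is a bijection $e$ from $x$ to a configuration of $S$ such that $\sigma e$ is a symmetry. Realizers $e,e'$ over $x$ are equivalent if $e'e^{-1}$ is a symmetry of $S$. The set of classes $[e]$ is denoted $\|\sigma\|(x)$.

This is the quotient of the essential fibre used in [PW26]. Symmetries of $A$ act by $\theta[e]=[e\theta^{-1}]$. We write $[e|_y]\sqsubseteq[e]$ whenever $e(y)$ is a configuration. The extension property of symmetries in $S$ gives:

**(E)** If $[e]\sqsubseteq\xi$, then $e$ extends to a realizer of $\xi$.

**Definition 4.2.** A pre-strategy is *fibred* if:

* **(F1)** for $y\subseteq^+x$, every element over $x$ has a (necessarily unique) element over $y$ below it;
* **(F2)** for $x\subseteq^-y$, every element over $x$ has a unique element over $y$ above it.

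These conditions restate the *innocence* and *pseudo-receptivity* of [PW26]. Together they say that $\mathscr S(\sigma)$ is a Street fibration.

**Lemma 4.3.**

1. *If $\sigma$ is fibred, then $\|\sigma\|$ is a causal presheaf, and $\sqsubseteq$ coincides with $\preceq$.*
2. *Let $\sigma$ be any pre-strategy, $X$ a presheaf, and $\Phi:\|\sigma\|(x)\to X(x)$ a family of bijections commuting with symmetries. Suppose that, whenever $|\xi|$ is $|\eta|$ with one event $a$ added, $\eta\sqsubseteq\xi$ holds exactly when $\Phi\eta$ is the restriction of $\Phi\xi$ (for $a$ positive) or $\Phi\xi$ is the extension of $\Phi\eta$ (for $a$ negative). Then $\sigma$ is fibred and $\Phi$ is an isomorphism of presheaves.*

*Proof.* (1) Restriction and extension are given by (F1) and (F2). By uniqueness they are transitive and commute with symmetries. For functoriality it remains to check that
$$(\xi{\uparrow}x)|u=(\xi|(w\cap u)){\uparrow}u$$
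when $w\subseteq^-x$, $u\subseteq^+x$ and $|\xi|=w$. A realizer of $\xi{\uparrow}x$ sends $w$ and $u$, hence also $w\cap u$, to configurations. So the left side lies above $\xi|(w\cap u)$, and (F2) applies.

By construction, $a$ is removable from $[e]$ if and only if $e(a)$ is maximal in the image of $e$, and removing it restricts $e$. Conditions (S1)–(S3) follow at once. Every element reduces to the empty realizer, so $\|\sigma\|$ is causal.

(2) Both $\sqsubseteq$ and inclusions of configurations decompose into one-event steps. So the hypothesis extends to arbitrary positive and negative inclusions, by functoriality of $X$. This gives (F1), (F2) and naturality. ∎

A map $f:\sigma\to\tau$ of fibred pre-strategies induces a natural transformation $\|f\|[e]=[fe]$. We call $f$ a *local equivalence* if $\|f\|$ is invertible. Equivalently, $\mathscr S(f)$ is an equivalence of categories.

For $u\in\mathscr C(S)$, let $e_u$ denote the realizer $(\sigma|_u)^{-1}$ over $\sigma u$. Every realizer $e$ with image $u$ is $e_u\circ\sigma e$.

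**Lemma 4.4.** *Let $\sigma:S\to A$ and $\tau:T\to A$ be fibred.*

1. *Maps $f,g:\sigma\to\tau$ satisfy $\|f\|=\|g\|$ if and only if $f\sim g$.*
2. *Let $\alpha:\|\sigma\|\to\|\tau\|$ be natural, and let $f:S\to T$ be a function such that $fe_u$ is a realizer of $\alpha[e_u]$ for every $u$. Then $f$ is a map $\sigma\to\tau$ and $\|f\|=\alpha$.*

*Proof.* (1) The equation $[fe_u]=[ge_u]$ says that the bijection $fu\to gu$ is a symmetry.

(2) By hypothesis $f$ is a map of event structures and $\tau f\sim\sigma$. Since $\alpha$ commutes with symmetries, $fe$ realizes $\alpha[e]$ for every realizer $e$. If $\varphi:u\cong u'$ is a symmetry, then $[\varphi e_u]=[e_u]$, so $[f\varphi e_u]=[fe_u]$. This says that $f$ sends $\varphi$ to a symmetry. ∎

### 4.2 The realization of a causal presheaf

**Theorem 4.5.** *For every causal presheaf $X$ on $\mathscr S(A)$ there is a fibred pre-strategy $\sigma_X$ with $\|\sigma_X\|\cong X$. Moreover, for $\tau$ fibred, every natural transformation $\|\sigma_X\|\to\|\tau\|$ is induced by a map $\sigma_X\to\tau$.*

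*Proof.* We build event structures $\emptyset=S_0\subseteq S_1\subseteq\cdots$, a map $\sigma$ to $A$, and a *type* $t(z)\in X(\sigma z)$ for each configuration $z$. We maintain the invariant

$(\ast)$ $\sigma$ is an order-isomorphism from $z$ to $(\sigma z,\le_{t(z)})$, and $t(z')=t(z)|\sigma z'$ for every configuration $z'\subseteq z$.

The type of $\emptyset$ is the root. To form $S_{n+1}$, consider each $z\in\mathscr C(S_n)$ and each $\xi$ with $\xi-a=t(z)$ for some $a$. Add a fresh event $s=(n,z,\xi)$ with $\sigma s=a$. Place it above the events $d\in z$ with $\sigma d<_\xi a$, and declare the subsets of $z\cup\{s\}$ consistent.

A new configuration $z'$ contains exactly one new event $s=(n,z,\xi)$, and is a down-closed subset of $z\cup\{s\}$. Put $t(z')=\xi|\sigma z'$. Theorem 3.3 gives $(\ast)$.

Let $S=\bigcup_nS_n$. Declare a bijection $\varphi:z\to z'$ to be a symmetry when the induced bijection $\theta:\sigma z\to\sigma z'$ is a symmetry with $\theta t(z)=t(z')$. These bijections form a groupoid, closed under restriction by $(\ast)$. To extend $\varphi$ to a configuration $z_1=z\cup\{d\}$, extend $\theta$ to a symmetry $\theta_1$ on $\sigma z_1$. Then send $d$ to the event $(n,z',\theta_1t(z_1))$, for any $n$ with $z'\subseteq S_n$.

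We have defined a pre-strategy $\sigma_X=\sigma$. Send the class of a realizer $e$ with image $z$ to $(\sigma e)^{-1}t(z)$. This is well defined and injective by the definition of the symmetries. It is surjective because every element of $X$ is a type, by induction on its size. By $(\ast)$ it matches $\sqsubseteq$ with $\preceq$. Lemma 4.3(2) shows that $\sigma_X$ is fibred with $\|\sigma_X\|\cong X$.

Now let $\alpha:X\to\|\tau\|$. We define $f$ on $S_n$ by induction, so that $fe_z$ realizes $\alpha t(z)$ for all $z$. For a new event $s=(n,z,\xi)$ over $a$, we have $\alpha t(z)\preceq\alpha\xi$. By (E), $fe_z$ extends to a realizer $r$ of $\alpha\xi$. Put $f(s)=r(a)$.

For a new configuration $z'\ni s$ we have $\alpha t(z')\preceq\alpha\xi$, so the restriction of $r$ realizes $\alpha t(z')$. Lemma 4.4(2) concludes. ∎

For a general domain, natural transformations need not come from maps.

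**Example 4.6.** Let $A$ have events $a_i$ for $i\in\mathbb Z/4$, no causality and trivial symmetry. Its maximal configurations are the pairs $\{a_i,a_{i+1}\}$. Define $S$ in the same way with events $s_i$ for $i\in\mathbb Z/8$, but take as symmetries the restrictions of the identity and of $s_i\mapsto s_{i+4}$. Put $\sigma(s_i)=a_{i\bmod 4}$.

Each $\|\sigma\|(x)$ is a singleton, so $\sigma$ is fibred and the map $\sigma\to\mathrm{id}_A$ is a local equivalence. There is no map $\mathrm{id}_A\to\sigma$, since it would be a section of the covering of the 4-cycle by the 8-cycle.

If all events are positive, both pre-strategies are strategies, by the criterion of [CCW14]. So $\|-\|$ is not full.

If all events are negative, there is a map $\mathrm{id}_A\to\mathrm{cc}_A\odot\sigma$, because Opponent's moves in the composite need no move of $S$. Hence $\sigma$ is not equivalent to $\mathrm{cc}_A\odot\sigma$: it is a Street fibration but not a strategy. This refutes the "if" direction of [PW26, §6.4]. The gap is in the inverse to the collapse map, where an extension by one event need not preserve consistency.

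## 5 Composition and the representation theorem

Let $P$ and $Q$ be causal profunctors from $A$ to $B$ and from $B$ to $C$. Their roots determine an element of $(Q\circ P)(\emptyset,\emptyset)$, which we also call the root.

**Definition 5.1.** The profunctor $Q\bullet P$ is the connected component of the root in $Q\circ P$.

A *match* over $x\parallel z$ is a triple $(y,p,q)$ with $p\in P(x,y)$ and $q\in Q(y,z)$. It is *secured* if $\le_p$ and $\le_q$ generate a partial order on $x\parallel y\parallel z$. It is *reduced* if no event of $y$ is maximal for both $\le_p$ and $\le_q$.

**Lemma 5.2.** *Each element of $Q\circ P$ is represented by a reduced match, unique up to a symmetry of $y$. The element lies in $Q\bullet P$ if and only if this match is secured.*

*Proof.* The relation defining the coend is generated by symmetries and single steps of $\mathscr S(B)$. An event of $B$ is positive for one of $P,Q$ and negative for the other. So the relations given by single steps are exactly the reductions
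$$(y,p,q)\longrightarrow(y\setminus b,\ p-b,\ q-b),$$
with $b$ removable from both $p$ and $q$. Reduction terminates, commutes with symmetries, and is confluent by Lemma 3.2(1). This proves the first claim.

A reduction deletes an event that is maximal for both orders, so it neither creates nor destroys a cycle. The action of a single step of $\mathscr S(A^\perp\parallel C)$ adds or deletes a maximal event of $p$ or $q$ outside $y$, and has the same property. So the secured elements form a union of components.

Finally, a nonempty secured match has a maximal event. Deleting it is either a reduction or a single step in the category of elements. By induction, every secured element is connected to the root. ∎

For example, take $A=C=\emptyset$, and let $B$ have two concurrent events of opposite polarities. If $P$ and $Q$ each wait for the other's move, then $Q\circ P$ has two elements: the root and the deadlock.

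**Proposition 5.3.** *If $\sigma$ and $\tau$ are composable and fibred, then $\tau\odot\sigma$ is fibred, and there is an isomorphism*
$$\Phi:\|\tau\odot\sigma\|\cong\|\tau\|\bullet\|\sigma\|,$$
*natural in $\sigma$ and $\tau$. The maps $\lambda_\sigma$ and $\rho_\sigma$ are local equivalences.*

*Proof.* A realizer $e$ of $\tau\odot\sigma$ over $x\parallel z$ determines a configuration $(u,v,\theta)$ of the interaction whose maximal events are visible. Let $y$ be the $B$-part of $\sigma u$. Using $e$ on the visible events, and $\sigma$ and $\theta$ on the hidden ones, we obtain realizers
$$e_S:x\parallel y\to u,\qquad e_T:y\parallel z\to v.$$
The match $(y,[e_S],[e_T])$ is secured and reduced. Let $\Phi[e]$ be its class.

Conversely, given a secured reduced match, choose realizers $e_S$ and $e_T$. Put $\theta=(\tau e_T)(\sigma e_S)^{-1}$ on $B$, and let $\theta$ be the identity on $A$ and $C$. This is a configuration of the interaction with visible maximal events. It gives a realizer whose match is the given one, up to symmetry.

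Realizers $e,e'$ are equivalent when $e'e^{-1}$ extends to a symmetry of the interaction. Such an extension is a bijection $y\to y'$ that induces symmetries $u\cong u'$ and $v\cong v'$. Equivalently, it is a symmetry $y\cong y'$ carrying one match to the other. By Lemma 5.2, $\Phi$ is therefore a bijection. It commutes with symmetries.

We check the hypothesis of Lemma 4.3(2). Let $\xi=[e]$ have reduced match $(y,p,q)$, and let $d\in x$; events of $z$ are treated alike. Every hidden event lies below a visible one. Hence $e(d)$ is maximal in the image of $e$ exactly when $d$ is removable from $p$. In that case, restricting $e$ gives the match obtained by reducing $(y,p-d,q)$.

If $d$ is positive and maximal in $x$, it is always removable from $p$, so the hypothesis holds for $d$. If $d$ is negative, we have shown that $\eta\sqsubseteq\xi$ makes $\Phi\xi$ the extension of $\Phi\eta$. Conversely, extending a reduced match $(y,p',q)$ for $\eta$ by $d$ gives a reduced match $(y,p,q)$ with $p-d=p'$. The corresponding element therefore lies above $\eta$.

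Maps act on the components $u$ and $v$, and reduction does not change the class of a match. So $\Phi$ is natural.

By (K2), $\|\mathrm{cc}_B\|\cong I_B$, and $\Phi\|\lambda_\sigma\|$ is the map $p\mapsto[p,\mathrm{id}]$. This is the unit isomorphism $\|\sigma\|\cong I_B\circ\|\sigma\|$. Its target is thus connected, and equals $I_B\bullet\|\sigma\|$. The argument for $\rho_\sigma$ is the same. ∎

By Theorem 4.5 and Proposition 5.3, causal profunctors are closed under $\bullet$. Composition of profunctors preserves coproducts in each variable. So both bracketings of $R\bullet Q\bullet P$ are the component of the root in $R\circ Q\circ P$. The associators and unitors of profunctors therefore restrict. We obtain a bicategory $\mathbf{Caus}$ of games, causal profunctors and natural transformations.

**Theorem 5.4 (Strategies are causal profunctors).** *The assignment $\|-\|$ is a pseudofunctor $\mathrm{Ho}(\mathbf{Strat})\to\mathbf{Caus}$, and is the identity on objects. For all games $A$ and $B$:*

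1. *a profunctor from $A$ to $B$ is isomorphic to $\|\sigma\|$ for some strategy $\sigma$ if and only if it is causal;*
2. *the functor $\mathrm{Ho}(\mathbf{Strat})[A,B]\to\mathbf{Caus}[A,B]$ is faithful and has a fully faithful left adjoint;*
3. *this functor exhibits $\mathbf{Caus}[A,B]$ as the localization at the local equivalences.*

*Proof.* Strategies are sent to causal profunctors by (K3) and Lemma 4.3. Proposition 5.3 provides the comparison isomorphisms and their compatibility with the unitors. For either bracketing of three strategies, the iterated comparison sends a realizer to the class of its three components in the triple coend. The associator preserves these components by (K1). So $\|-\|$ is a pseudofunctor. It is locally faithful by Lemma 4.4(1).

For a fibred $\sigma$, let $j_\sigma:\sigma\to\mathrm{cc}_B\odot\sigma\odot\mathrm{cc}_A$ be the composite of the two unit maps. It is a local equivalence, and it is an equivalence if $\sigma$ is a strategy. For $X$ causal, put
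$$LX=\mathrm{cc}_B\odot\sigma_X\odot\mathrm{cc}_A.$$
This is a strategy by (K3), and $j_{\sigma_X}$ gives $X\cong\|LX\|$. This proves (1).

Let $\tau$ be a strategy and $\alpha:X\to\|\tau\|$. By Theorem 4.5, $\alpha$ is induced by some $f:\sigma_X\to\tau$. By naturality of $j$, the map
$$j_\tau^{-1}\circ(\mathrm{cc}_B\odot f\odot\mathrm{cc}_A):LX\to\tau$$
also induces $\alpha$. By faithfulness it is the only such map, up to homotopy. So $L$ is a left adjoint with invertible unit, which proves (2).

A functor with a fully faithful left adjoint is the localization at the morphisms it inverts [GZ67, I.1.3]. This gives (3). ∎

**Remark 5.5.** Every fibred $\sigma$ is locally equivalent to a strategy, via $j_\sigma$. In this sense, Street fibrations are indeed strategies. Also, two strategies with isomorphic profunctors $X$ are joined by a single span of local equivalences out of $LX$.

## 6 Thin games

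A *thin game* [CCW19] has two subfamilies of symmetries, called *positive* and *negative*. Each satisfies the axioms for symmetries, and they have only identities in common. A symmetry that extends a positive one by positive events is positive, and dually. Consequently:

$(\dagger)$ A positive symmetry that extends an identity by negative events is an identity.

A *thin strategy* is a fibred pre-strategy $\sigma:S\to A$ with two further properties. It is *receptive*: if $\sigma u\subseteq^-y$, there is a unique $u'\supseteq u$ with $\sigma u'=y$. And every symmetry of $S$ with positive image is an identity.

Thin strategies and their isomorphisms form a bicategory $\mathbf{Thin}$. Its identities $\mathrm{cc}^t_A$ and its composites are equivalent to those of §2.2 [PW26, §8].

### 6.1 Full faithfulness

Call a realizer $e$ of $\tau$ *positive* if $\tau e$ is a positive symmetry.

**Lemma 6.1.** *If $\tau$ is thin, every element of $\|\tau\|$ has exactly one positive realizer.*

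*Proof.* Two positive realizers of the same element differ by a symmetry with positive image, so they coincide.

For existence, let $a$ be removable from $\xi$, and by induction let $e$ be a positive realizer of $\xi-a$. If $a$ is positive, the extension of $e$ given by (E) is positive. If $a$ is negative, extend $\tau e$ to a positive symmetry on $|\xi|$ and lift it by receptivity. The result is a positive realizer extending $e$, and it realizes $\xi$ by (F2). ∎

**Proposition 6.2.** *Let $\sigma$ be fibred and $\tau$ thin. Every natural transformation $\alpha:\|\sigma\|\to\|\tau\|$ is induced by a map $f$. If $\sigma$ is also thin and $\alpha$ is invertible, $f$ can be taken to be an isomorphism.*

*Proof.* Let $r_u$ be the positive realizer of $\alpha[e_u]$. By uniqueness, the $r_u$ are compatible with restriction. So $f(s)=r_{[s]}(\sigma s)$ satisfies the hypothesis of Lemma 4.4(2).

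This map preserves positive realizers. If $g$ is built in the same way from $\alpha^{-1}$, then $gfe_u$ and $e_u$ are positive realizers of the same element. Hence $gf=\mathrm{id}$, and likewise $fg=\mathrm{id}$. ∎

So no localization is needed for thin strategies. Applying the proposition to $\|\lambda_\tau\|^{-1}$ and $\|\rho_\tau\|^{-1}$, and using Lemma 4.4(1), also confirms that thin strategies are strategies.

### 6.2 A characterization of thin strategies

Let $X$ be causal, and suppose $\xi-c=\xi'-c'$ with $c,c'$ positive. Call $(\xi,c)$ and $(\xi',c')$ *twins* if the bijection $\mathrm{id}\cup\{c\mapsto c'\}$ is a symmetry carrying $\xi$ to $\xi'$.

**Definition 6.3.** A causal presheaf is *separated* if the following hold for positive events $b,c,c'$.

* **(T1)** If $b\neq c$ are removable from $\xi$, then $(\xi-b,c)$ and $(\xi-c,b)$ are not twins.
* **(T2)** Suppose $\xi-c=\xi'-c'$, and $b\notin\{c,c'\}$ is removable from $\xi$ and $\xi'$. If $(\xi-b,c)$ and $(\xi'-b,c')$ are twins, then so are $(\xi,c)$ and $(\xi',c')$.

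On a thin game, a *gauge* for $X$ is a $\preceq$-down-closed set of elements that contains exactly one member of each orbit under the positive symmetries.

Thus a Player move is never concurrent with its own twin, and being twins does not depend on concurrent Player moves. Separation makes no reference to a thin structure.

Fix a separated $X$ on a thin game. Call an element $p$ *prime* if $\le_p$ has a greatest event. Let $S$ be the set of orbits of primes under positive symmetries. Define $\pi_\xi:|\xi|\to S$ by sending $a$ to the orbit of $\xi|[a]_\xi$, where $[a]_\xi$ is the down-closure for $\le_\xi$. These functions are compatible with $\preceq$, and $\pi_{\theta\xi}\theta=\pi_\xi$ for $\theta$ positive.

**Lemma 6.4.** *Each $\pi_\xi$ is injective. If $\pi_\xi$ and $\pi_{\xi'}$ have the same image, then $h=\pi_{\xi'}^{-1}\pi_\xi$ is a positive symmetry and $h\xi=\xi'$.*

*Proof.* We show, by induction on the size of $[a]_\xi$, that a positive symmetry $\theta$ carrying $\xi|[a]_\xi$ to $\xi|[a']_\xi$ is an identity. By induction it fixes the events below $a$. If $a$ is negative, apply $(\dagger)$. If $a$ is positive and $a\ne a'$, then $\xi|([a]_\xi\cup\{a'\})$ violates (T1). This proves injectivity.

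The set $\pi_\xi([a]_\xi)$ depends only on $\pi_\xi(a)$, so $h$ is an order-isomorphism. We prove the second claim by induction on size. If $\xi$ is empty or prime, it holds by the definition of $S$.

Otherwise take maximal events $b\ne c$, with $c$ negative if either is. By induction, $h$ restricts to positive symmetries carrying $\xi-b$ to $\xi'-hb$ and $\xi-c$ to $\xi'-hc$. Extend the second to a positive symmetry on $|\xi|$ and apply it to $\xi$. We may then assume that $h$ is the identity away from $c$.

If $c$ is negative, then $(\dagger)$ applied to the first restriction gives $h=\mathrm{id}$. Both $\xi$ and $\xi'$ are then the extension of $\xi-c$. If $b$ and $c$ are positive, (T2) says that $h$ is a symmetry carrying $\xi$ to $\xi'$. It is positive because it extends an identity by a positive event. ∎

**Theorem 6.5 (Thin strategies).** *A presheaf on the Scott category of a thin game is isomorphic to $\|\sigma\|$ for a thin strategy $\sigma$ if and only if it is causal, is separated, and has a gauge. The thin strategy is unique up to isomorphism.*

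*Proof.* Uniqueness is Proposition 6.2.

(Only if) Write $r_\xi$ for the positive realizer of $\xi$. Suppose $\xi-c=\xi'-c'$ with $c,c'$ positive. Then $(\xi,c)$ and $(\xi',c')$ are twins if and only if $r_\xi(c)=r_{\xi'}(c')$. Indeed, a symmetry witnessing twins is positive, so Lemma 6.1 gives one direction. In the other, $(\sigma r_{\xi'})^{-1}\sigma r_\xi$ is the required symmetry.

Positive realizers are injective and compatible with restriction, so (T1) and (T2) follow. The elements $\xi$ with $\sigma r_\xi=\mathrm{id}$ form a gauge.

(If) Order $S$ by putting $\pi_\xi(a)\le\pi_\xi(b)$ whenever $a\le_\xi b$. Call a set consistent if it lies in the image of some $\pi_\xi$. By Lemma 6.4 this is an event structure. Its configurations are the images of the $\pi_\xi$, and each $\pi_\xi$ is an order-isomorphism onto its image.

Declare $\pi_{\xi'}\kappa\pi_\xi^{-1}$ to be a symmetry of $S$ when $\kappa$ is a symmetry of $A$ with $\kappa\xi=\xi'$. By Lemma 6.4, this condition does not depend on the choice of $\xi$ and $\xi'$ with the given images. The axioms for symmetries are therefore inherited from $A$.

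Let $\Gamma$ be a gauge. For $s\in S$, let $\sigma(s)$ be the greatest event of the member of $\Gamma$ in the orbit $s$. Since $\Gamma$ is down-closed, $\sigma\pi_\xi=\mathrm{id}$ for $\xi\in\Gamma$. For general $\xi$, it follows that $\sigma\pi_\xi$ is a positive symmetry carrying $\xi$ into $\Gamma$. So $\sigma$ is a pre-strategy and each $\pi_\xi$ is a realizer.

Every realizer has the form $\pi_\xi\kappa$ with $\xi\in\Gamma$ and $\kappa$ a symmetry, and this is equivalent to $\pi_{\kappa^{-1}\xi}$. Also, $[\pi_\xi]=[\pi_{\xi'}]$ forces $\xi=\xi'$. Thus $\xi\mapsto[\pi_\xi]$ is a bijection. It commutes with symmetries and matches $\preceq$ with $\sqsubseteq$. By Lemma 4.3(2), $\sigma$ is fibred and $\|\sigma\|\cong X$.

The configurations of $S$, under inclusion, correspond to the members of $\Gamma$, under $\preceq$. By $(\dagger)$, $\Gamma$ is closed under negative extension, so $\sigma$ is receptive. Finally, a symmetry $\pi_{\xi'}\kappa\pi_\xi^{-1}$ with $\xi,\xi'\in\Gamma$ has image $\kappa$. If $\kappa$ is positive, then $\pi_{\xi'}\kappa=\pi_\xi$, so the symmetry is an identity. ∎

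If the game has trivial symmetry, the set of all elements is a gauge and (T1) is vacuous. Hence the strategies of [RW11] correspond exactly to the causal presheaves for which
$$X(x)\to X(x\setminus b)\times X(x\setminus c)$$
is injective whenever $b\ne c$ are positive and maximal in $x$.

### 6.3 Games with enough copies

Call positive events $a$ and $b$ *copies* if some symmetry has the form $\mathrm{id}_w\cup\{b\mapsto a\}$.

**Definition 6.6.** Player has *enough copies* if, for each positive event $a$ and each finite set of events $F$, there is an event $a^*$ with the following property. Whenever $x\subseteq F$ and $x\cup\{b\}$ are configurations, with $b\notin x$ a copy of $a$, the function $\mathrm{id}_x\cup\{b\mapsto a^*\}$ is a symmetry.

This holds for the expanded arenas of [CCW19], and for their duals and parallel compositions. These games have no conflict and their symmetries change only copy indices. So we may take for $a^*$ a copy of $a$ whose index does not occur in $F$.

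**Theorem 6.7.** *Let $A$ be a countable thin game in which Player has enough copies. Then $\|-\|$ is an equivalence from the category of countable thin strategies on $A$, with maps up to homotopy, to the category of separated causal presheaves with countable values.*

*Proof.* By Lemma 4.4, Proposition 6.2 and Theorem 6.5, it suffices to find a gauge for such a presheaf. The event structure $S$ constructed above is countable. Enumerate it so that each $S_n=\{s_i\mid i<n\}$ is down-closed.

We define $\sigma$ on $S_n$ by induction, so that $\sigma\pi_\xi$ is a positive symmetry whenever $\pi_\xi$ takes values in $S_n$. Call $\xi$ *placed* if $\sigma\pi_\xi=\mathrm{id}$.

Consider the elements $\xi$ for which $\pi_\xi$ takes values in $S_{n+1}$ and $\pi_\xi(b)=s_n$ for some $b$. The event $b$ is removable. After applying a positive symmetry, we may assume that $\xi-b$ is placed. Fix one prime $p\in s_n$ of this form, with greatest event $a$. For each such $\xi$, a positive symmetry carries $\xi|[b]_\xi$ to $p$, and it is the identity below $b$.

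If $a$ is negative, then $b=a$ by $(\dagger)$, and we put $\sigma(s_n)=a$. If $a$ is positive, then $b$ is a copy of $a$, and we put $\sigma(s_n)=a^*$, taking $F=\sigma(S_n)$. In both cases $\sigma\pi_\xi=\mathrm{id}\cup\{b\mapsto\sigma(s_n)\}$ is a positive symmetry.

The placed elements are down-closed. For $\theta$ positive, $\theta\xi$ is placed exactly when $\theta=\sigma\pi_\xi$. So they form a gauge. ∎

The Scott category of an expanded arena is equivalent to a category of finite forests labelled by the arena. Theorem 6.7 therefore describes its countable thin strategies, with their branching, without reference to copy indices.

**Example 6.8.** Let $A$ consist of two consistent positive events, with all bijections as symmetries. The constant singleton presheaf is causal and violates (T1). So it is realized by a strategy, but by no thin one.

The presheaf of injections $x\to\{1,2,3\}$ is separated. A gauge for it would be a 2-colouring of a triangle. So the hypothesis on copies cannot be dropped.

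## 7 Equivalences of games

For a map of games $f:A\to B$, put $f_*(x,y)=\mathscr S(B)(y,fx)$.

**Proposition 7.1.** *If a strategy $\sigma$ from $A$ to $B$ is an equivalence in $\mathbf{Strat}$, then $\|\sigma\|\cong f_*$ for a homotopy equivalence $f:A\to B$.*

*Proof.* Let $\tau$ be a pseudo-inverse, and put $P=\|\sigma\|$ and $Q=\|\tau\|$. Choose an equivalence $h:\mathrm{cc}_A\to\tau\odot\sigma$. Complete $\|h\|:I_A\cong Q\bullet P$ to an adjoint equivalence in $\mathbf{Caus}$, with counit $\varepsilon$.

For $x\in\mathscr C(A)$, the interaction underlying $h(\delta x)$ gives a match $(Fx,p_x,q_x)$, as in Proposition 5.3. It represents the image of $\mathrm{id}_x$ under $\|h\|$. The operations $\delta$, $h$, down-closure and projection preserve inclusions and compatible unions. So $F$ preserves them too, $F\emptyset=\emptyset$, and $x\subseteq x'$ implies $p_x\preceq p_{x'}$.

*Representability.* Let $p\in P(x,y)$. The triple $(p_x,q_x,p)$ lies in the component of the root of $P\circ Q\circ P$, so $[q_x,p]$ lies in $P\bullet Q$. A triangle identity gives
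$$p=p_x\cdot\varepsilon[q_x,p].$$
Thus the map $\mathscr S(B)(-,Fx)\to P(x,-)$ classified by $p_x$ has a natural section. The resulting idempotent on $Fx$ is invertible, and so is the identity. Hence $p_x$ represents $P(x,-)$.

Therefore $F$ extends to a functor, determined on $i:x\to x'$ by $i\cdot p_x=p_{x'}\cdot F(i)$. Symmetrically, $Q$ is represented by a functor $G$. Now $Q\circ P$ is represented by $GF$. It is connected because $\mathscr S(A)$ is, so it equals $Q\bullet P\cong I_A$. Hence $GF\cong\mathrm{id}$, and likewise $FG\cong\mathrm{id}$.

*The underlying map.* Up to symmetry, the single steps are the non-invertible morphisms that do not factor into two non-invertible ones. So the equivalence $F$ preserves them. If $x'=x\cup\{a\}$ with $a\notin x$, it follows from $Fx\subseteq Fx'$ that $Fx'=Fx\cup\{b\}$ for a single new event $b$. The direction of the step shows that $b$ has the polarity of $a$.

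If $a$ is positive, then $p_x\preceq p_{x'}$ shows that $p_{x'}-b$ is the extension of $p_x$. So $F$ sends the step $x\to x'$ to the inclusion $Fx\subseteq^+Fx'$. If $a$ is negative, then $p_{x'}-a$ is the extension of $p_x$, and $F$ sends the step $x'\to x$ to $Fx'\supseteq^-Fx$.

Let $f(a)$ be the event of $F[a]\setminus F[a)$. Since $F$ preserves unions, $Fx=fx$. Since it preserves sizes, $f$ is injective on $x$. For a symmetry $\theta$ on $x$ and a maximal event $a\in x$, functoriality shows that $F\theta$ restricts to $F(\theta|_{x\setminus a})$. By induction, $F\theta$ is the image of $\theta$ under $f$.

Thus $f$ is a map of games and $F=\mathscr S(f)$. Similarly $G=\mathscr S(g)$. By the same induction, the components of $GF\cong\mathrm{id}$ are the canonical bijections $gfx\to x$. So $gf\sim\mathrm{id}$, and likewise $fg\sim\mathrm{id}$. ∎

Next we show that being thin is invariant under homotopy equivalence, whichever thin structures are chosen.

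**Lemma 7.2.** *Let $k:D'\to D$ be a homotopy equivalence between thin games, and let $X$ be a presheaf on $\mathscr S(D)$. If $X\circ\mathscr S(k)$ is the presheaf of a thin strategy, so is $X$.*

*Proof.* Let $\tau$ be that strategy and $l$ a homotopy inverse of $k$. We may assume $X(y)=\|\tau\|(ly)$. As $kl\sim\mathrm{id}$, the map $l$ preserves and reflects both the order on configurations and the symmetries between them. So $X$ is causal and separated. It remains to find a gauge.

For $\xi\in X(y)$, let $r_\xi$ be its positive realizer in $\tau$. The function $\gamma_\xi=k\,\tau\,r_\xi\,l$ on $y$ is a symmetry of $D$, and it is compatible with $\preceq$.

Suppose a symmetry $\theta$ extends an identity by a positive event. Then so does its image under $l$, which is therefore positive. By Lemma 6.1,
$$\gamma_{\theta\xi}\,\theta=\gamma_\xi.\tag{1}$$

Let $\Gamma$ consist of the elements $\xi$ for which $\gamma_\xi$ is negative. It is down-closed. We show by induction on size that it meets each orbit exactly once. Let $a$ be removable from $\xi$.

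*Existence.* After applying a positive symmetry, we may assume $\xi-a\in\Gamma$. If $a$ is negative, then $\gamma_\xi$ is negative too. If $a$ is positive, extend $\gamma_{\xi-a}^{-1}$ to a negative symmetry $\nu$ on the image of $\gamma_\xi$. Then $\theta=\nu\gamma_\xi$ extends an identity by a positive event. By (1), $\gamma_{\theta\xi}=\nu^{-1}$, so $\theta\xi\in\Gamma$.

*Uniqueness.* We show that if $\xi,\theta\xi\in\Gamma$ with $\theta$ positive, then $\theta$ is an identity. By induction it is the identity away from $a$. If $a$ is negative, apply $(\dagger)$. If $a$ is positive, (1) shows that $\theta$ is also negative.

Theorem 6.5 concludes. ∎

**Theorem 7.3 (The thin embedding reflects equivalences).** *Let $A$ and $B$ be thin games. Every equivalence from $A$ to $B$ in $\mathbf{Strat}$ is equivalent to a thin strategy that is an equivalence in $\mathbf{Thin}$. Moreover, the following are equivalent:*

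1. *$A$ and $B$ are equivalent in $\mathbf{Thin}$;*
2. *$A$ and $B$ are equivalent in $\mathbf{Strat}$;*
3. *the underlying games are homotopy equivalent.*

*Proof.* The embedding gives (1)⇒(2), and Proposition 7.1 gives (2)⇒(3).

Let $f:A\to B$ have homotopy inverse $g$. The restriction of $f_*$ along $A^\perp\parallel f$ is isomorphic to $I_A\cong\|\mathrm{cc}^t_A\|$. By Lemma 7.2, $f_*\cong\|\sigma'\|$ for a thin $\sigma'$. Likewise $g_*\cong\|\tau'\|$ for a thin $\tau'$.

By Proposition 5.3, the two thin composites of $\sigma'$ and $\tau'$ have profunctors $I_A$ and $I_B$. By Proposition 6.2 they are isomorphic to the thin copycats. So $\sigma'$ is an equivalence in $\mathbf{Thin}$, which proves (3)⇒(1).

Finally, let $\sigma$ be an equivalence in $\mathbf{Strat}$ with pseudo-inverse $\tau$. Take $f$ with $\|\sigma\|\cong f_*$, and $\sigma'$ as above. Then $\|\sigma'\odot\tau\|\cong I_B$, so Proposition 6.2 gives a local equivalence $\sigma'\odot\tau\to\mathrm{cc}^t_B$. We obtain a local equivalence
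$$m:\ \sigma'\simeq\sigma'\odot\tau\odot\sigma\longrightarrow\mathrm{cc}^t_B\odot\sigma\simeq\sigma .$$
Since $\sigma'$ is thin, $\|m\|^{-1}$ is induced by a map $\sigma\to\sigma'$. By Lemma 4.4(1), this map is a homotopy inverse of $m$. ∎

Together with Proposition 6.2, this shows that, up to homotopy, the embedding of $\mathbf{Thin}$ is full and faithful on equivalences of games and on equivalences of strategies.

## 8 Conclusion

Up to local equivalence, concurrent strategies with symmetry are the causal profunctors, and interaction is the component of the root in a coend. The saturated model reaches all causal profunctors. The thin model reaches the separated ones that have a gauge, and both models have the same equivalences between thin games.

The conditions defining causal and separated profunctors are invariant under homotopy equivalence of games. This should make them a suitable basis for the formalization envisaged in [PW26]. We have not treated exponentials, and it remains to describe them directly on causal profunctors.
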